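# Variational solution of fractional kinetics in a periodic drift and its sharp error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

The variational method for the Fokker-Planck equation with spatio-temporal fractionality is developed into an approximation with a proven error. For any Lipschitz periodic drift, in any dimension and for all values of the fractional indices, a modulated *Ansatz* is shown to converge to the exact solution in total variation at an explicit rate. The rate is optimal for the sinusoidal drift. A bound on the relative error is also obtained, which holds arbitrarily far into the tails. The proof uses an exact splitting of the Lévy noise that closes the equation for each long-wavelength mode. The unmodulated Lévy *Ansatz* is shown to retain a nonvanishing error, and the limiting position of the center is determined.

The spreading of a probability distribution is usually summarized by one length, $l$, taken here to be the smallest radius of a ball containing half of the probability. Its growth,

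$$l\sim t^{\mu},\tag{1}$$

is slowed by long waiting times and accelerated by long jumps. Fractional kinetics describes both effects [1], and in periodic media it is used to model directed transport [2,3]. The exponent $\mu$, however, does not tell how probable it is to find the particle at a given place.

Abe [4] approached this question by extending the auxiliary-field variational principle [5] to fractional kinetics. For a sinusoidal drift in one dimension, he used a Lévy distribution with variable width and center as the trial function. He found $\mu=\alpha/\gamma$, where $\alpha$ and $\gamma$ are the temporal and spatial indices, and a center relaxing to the origin in a long-wavelength approximation. The error of the trial function was not estimated.

Rigorous information comes from homogenization theory. Franke [6] proved that, for $\gamma>1$, a Lévy flight in a periodic drift converges weakly to a stable process after rescaling. Chen, Chen, Kumagai, and Wang [7] extended this to general Lévy-type processes and all $\gamma$. These theorems give no rate and do not resolve the density. Sharp and higher-order rates are known for the resolvents, in $L^2$, of symmetric operators without drift [8,9]; see also Refs. [10,11]. With a drift, two-sided bounds on the density are known on finite time intervals [12]. Long-time asymptotics of the density are available for Brownian noise [13,14], and Bloch bands have been studied for a different kind of Lévy dynamics [15]. We know of no such asymptotics for Lévy flights in a general periodic drift, even without temporal fractionality.

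In this paper, we obtain them from the variational principle. We propose an *Ansatz* for which the variational equations are solved exactly, and we bound its distance from the true density, both in total variation and pointwise. We then return to the sinusoidal drift, determine the motion of the center, and prove that the rate in total variation is optimal.

Let $F$ be a Lipschitz vector field on $\mathbb R^d$ with period $2\pi$ in each coordinate. In units where the generalized diffusion coefficient is unity, the equation is

$$\frac{\partial p}{\partial t}={}_0D_t^{1-\alpha}\left[-\nabla\cdot(Fp)-(-\Delta)^{\gamma/2}p\right],\qquad p(x,0)=\delta(x-X_0),\tag{2}$$

with $0<\alpha\le1$ and $0<\gamma<2$. Here ${}_0D_t^{1-\alpha}$ is the Riemann-Liouville derivative. Let $q_s(x)$ be the solution for $\alpha=1$. It is the density of the process $dY_s=F(Y_s)ds+dL_s$, $Y_0=X_0$, where $L_s$ has characteristic function $e^{-s|k|^\gamma}$. The probabilistic solution of Eq. (2) is [16]

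$$p(x,t)=\int_0^\infty ds\,h_t(s)\,q_s(x),\qquad h_t(s)=t^{-\alpha}M_\alpha(s/t^\alpha),\tag{3}$$

with $h_t(s)=\delta(s-t)$ if $\alpha=1$. For $\alpha<1$, the Mainardi function $M_\alpha$ is a positive smooth probability density on $[0,\infty)$, which decays rapidly together with its derivative [17]. Also, $\int ds\,h_t(s)e^{zs}=E_\alpha(zt^\alpha)$, the Mittag-Leffler function.

The action of Ref. [4] is

$$I=-\int_0^Tdt\,\left\langle\dot\Lambda+{}_tD_T^{1-\alpha}\mathcal L\Lambda\right\rangle-\langle\Lambda\rangle\big|_{t=0},\qquad \mathcal L=F\cdot\nabla-(-\Delta)^{\gamma/2},\tag{4}$$

where $\langle A\rangle=\int dx\,Ap$, ${}_tD_T^{1-\alpha}$ is the adjoint of ${}_0D_t^{1-\alpha}$, and the auxiliary field $\Lambda$ is fixed at $t=T$.

We write $\hat f(k)=\int dx\,e^{ik\cdot x}f(x)$ and denote the average over a cell by an overbar. An integrable function is called *slow* if $\hat f(k)=0$ for $|k|\ge1/3$. If $\hat f$ vanishes at all nonzero integer vectors, then $\sum_jf(x+2\pi j)$ is constant. Hence

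$$\int dx\,f(x)\,b(x)=\bar b\int dx\,f(x)\tag{5}$$

for bounded periodic $b$, and also for any periodic $b\geq0$ when $f\ge0$. This applies to a slow function, to a product of two slow functions, and to a slow function times $e^{ik\cdot x}$ with $|k|\le1/3$.

Our *Ansatz* has the two-scale form familiar from homogenization:

$$p_V(x,t)=\rho(x)\,G(x,t),\qquad \Lambda(x,t)=\Lambda_0(x,t)+b(x,t).\tag{6}$$

Here $\rho$ and $b$ are periodic, $G$ and $\Lambda_0$ are slow, and $\bar\rho=\int dx\,G=1$. Put $v=\overline{\rho F}$. By Eq. (5), the action reduces, up to a fixed boundary term, to

$$I=I_v[G,\Lambda_0]-\int_0^Tdt\,\frac{t^{\alpha-1}}{\Gamma(\alpha)}\,\overline{\rho\,\mathcal Lb},\tag{7}$$

where $I_v$ is Eq. (4) with the constant drift $v$.

Variation of $b$ gives $\overline{\rho\,\mathcal Lb}=0$. Thus $\rho$ is the stationary density of the motion folded onto a cell, which is constructed in Eq. (14) below. Variation of $\Lambda_0$ gives Eq. (2) for $G$ with drift $v$. The remaining variations concern the auxiliary field and will not be needed.

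Fix a slow, radial probability density $\phi$ of Schwartz class, for example the normalized square of a real radial function whose transform is smooth and supported in $|k|\le1/6$. With $G(x,0)=\phi(x-X_0)$, we obtain

$$\hat G(k,t)=\hat\phi(k)\,e^{ik\cdot X_0}E_\alpha\big((iv\cdot k-|k|^\gamma)t^\alpha\big).\tag{8}$$

Equivalently, $G=\int ds\,h_t(s)g_s$, where $g_s(x)=(\phi*f_s)(x-X_0-vs)$ and $f_s$ is the density of $L_s$.

Put $\theta=\min(1,2/\gamma-1)$. We shall prove three statements.

(I) *For $t\ge2$,*

$$\int dx\,|p-p_V|\le C\varepsilon(t),\qquad \varepsilon(t)=\begin{cases}t^{-\alpha}\ln t&(\gamma=1,\ \alpha<1),\\ t^{-\alpha\theta}&(\text{otherwise}).\end{cases}\tag{9}$$

*The constant depends only on $d,\alpha,\gamma,\phi$, and an upper bound for $|F|$.*

(II) *Let $S=t$ if $\alpha=1$. If $\alpha<1$, let $S=\min(t^\alpha,|x-X_0|^\nu)$, with $\nu=\gamma$ for $v=0$ and $\nu=\min(\gamma,1)$ otherwise. There are constants $C$ and $S_0$, depending also on the Lipschitz constant of $F$, such that for almost every $x$,*

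$$\left|\frac{p(x,t)}{p_V(x,t)}-1\right|\le CS^{-\theta}\qquad\text{whenever } S\ge S_0.\tag{10}$$

(III) *Let $d=1$, $F=F_0\sin x$, $0<F_0\le2$, and $\sin X_0\ne0$. Then $\limsup_{t\to\infty}\varepsilon(t)^{-1}\int dx\,|p-p_V|>0$ for every $\alpha$ and $\gamma$.*

For $\alpha=1$, the powers in Eq. (9) correspond to those of the symmetric resolvent problem [8,9]. In proving (I) and (II), we translate $F$ so that $X_0=0$. The positive constants $C$, $c$, and $N$ may change from line to line.

Let us begin by splitting the noise. By scaling, there is a constant $c_\gamma>0$ such that

$$|k|^\gamma=c_\gamma\int_0^\infty\frac{d\eta}{\eta^{1+\gamma}}\big[1-\hat\phi(\eta k)\big]=\psi(k)+r\,[1-\hat n(k)].\tag{11}$$

The part $\eta<1$ defines $\psi$. It is smooth and even, and is the exponent of a Lévy noise $L^0$ with all moments finite. The part $\eta>1$ describes independent "long" jumps, which occur at rate $r=c_\gamma/\gamma$ with density $n(x)=\gamma\int_1^\infty d\eta\,\eta^{-1-\gamma-d}\phi(x/\eta)$.

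Separating long from short jumps is a standard device [2], as is regeneration of Markov processes [18]. The point of Eq. (11) is that $n$ is both nonnegative and slow. By Eq. (5), each long jump therefore makes the position within the cell exactly uniform.

Let $q^0_\tau(y,x)$ be the transition density from $y$ to $x$ with the noise $L^0$ alone. The displacement is at most $\tau\sup|F|+|L^0_\tau|$, so its $N$th moment is at most $C(1+\tau)^N$. Conditioning on the last long jump gives

$$q_s(x)=e^{-rs}q^0_s(0,x)+r\int_0^sd\tau\,e^{-r\tau}\int dy\,m_{s-\tau}(y)\,q^0_\tau(y,x),\qquad m_s=n*q_s.\tag{12}$$

For bounded periodic $b$, the function $U^b_\tau(k,y)=\int dx\,q^0_\tau(y,x)b(x)e^{ik\cdot(x-y)}$ is periodic in $y$. Since $m_s$ is slow, Eqs. (5) and (12) yield, for $|k|\le1/3$,

$$\int dx\,q_s\,b\,e^{ik\cdot x}=e^{-rs}U^b_s(k,0)+r\hat n(k)\int_0^sd\tau\,e^{-r\tau}\,\overline{U^b_\tau}(k)\,\hat q_{s-\tau}(k).\tag{13}$$

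Setting $k=0$, we find

$$\left|\int dx\,q_sb-\overline{\rho b}\right|\le2e^{-rs}\sup|b|,\qquad \rho=\int_0^\infty d\tau\,\rho_\tau,\qquad \rho_\tau(x)=re^{-r\tau}\int dy\,q^0_\tau(y,x).\tag{14}$$

This holds for every starting point, so $\rho$ is the unique stationary periodic density.

Next, we solve for the long-wavelength modes. Put $w=|k|^\gamma$. The equation of motion is $\partial_s\hat q_s=-w\hat q_s+ik\cdot\int dx\,q_sFe^{ik\cdot x}$, and Eq. (13) with $b=F$ closes it. The Laplace transform of $\hat q_s(k)$ is therefore

$$\tilde q(k,u)=\frac{1+ik\cdot a}{\mathcal D},\qquad \mathcal D=u+w-i\hat n\,k\cdot B,\tag{15}$$

where

$$a(k,u)=\int_0^\infty d\tau\,e^{-(r+u)\tau}U^F_\tau(k,0),\qquad B(k,u)=r\int_0^\infty d\tau\,e^{-(r+u)\tau}\,\overline{U^F_\tau}(k).\tag{16}$$

For $\mathrm{Re}\,u\ge-r/2$, these functions are analytic in $u$ and smooth in $k$, with all derivatives bounded. Moreover, $B(0,0)=v$.

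All singular dependence on $k$ enters through $w$, since $\hat n=1-(w-\psi)/r$. We treat $w$ as an independent variable for the moment. For $(k,w)$ near $(0,0)$, the map $u\mapsto-w+i\hat n\,k\cdot B$ is a contraction of the half-plane $\mathrm{Re}\,u\ge-r/2$ into the disk $|u|\le r/4$. Hence $\mathcal D$ has exactly one zero, $\lambda(k,w)$, in the half-plane. It is simple and depends smoothly on $(k,w)$. On the boundary line, $|\mathcal D|\ge|u|/2$.

Now,

$$\tilde q-\frac1{u+w}=\frac{ik\cdot a}{\mathcal D}+\frac{i\hat n\,k\cdot B}{(u+w)\mathcal D}.\tag{17}$$

By Plancherel's theorem, $a$ and its $k$ derivatives are square integrable on vertical lines. So Eq. (17) and its $(k,w)$ derivatives are integrable on $\mathrm{Re}\,u=-r/2$. Moving the inversion contour to that line gives

$$\hat q_s(k)=A(k,w)\,e^{\lambda s}+R_s(k,w).\tag{18}$$

Here $R_s(0,w)=0$, and $R_s$ and its $(k,w)$ derivatives are $O(e^{-rs/2})$. The residue is $A=(1+ik\cdot a)/(1-i\hat n\,k\cdot\partial_uB)$ at $u=\lambda$. Taylor expansion gives

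$$\lambda=iv\cdot k-w+\epsilon,\qquad A=1+i\chi\cdot k+\epsilon',\tag{19}$$

where $\epsilon$ and $\epsilon'$ are sums of $k_ik_j$ and $k_iw$ with smooth coefficients. By Eq. (13) at $k=0$,

$$\chi=a(0,0)+\partial_uB(0,0)=\int_0^\infty ds\left(\int dx\,q_sF-v\right).$$

We now return to position space. All errors will be measured against

$$\Phi_s(x)=(1+s)\left[(1+s)^{1/\gamma}+|x-vs|\right]^{-d-\gamma},\tag{20}$$

whose integral is independent of $s$. The triangle inequality gives

$$\Phi_{s'}(x')\le C\,(1+|s-s'|+|x-x'|)^N\,\Phi_s(x),\tag{21}$$

and powers of $1+s$ obey a bound of the same form.

It is known [19] that $f_s(x)$ is bounded above and below by multiples of $s(s^{1/\gamma}+|x|)^{-d-\gamma}$, and that $|\nabla f_s|\le Cf_s/(s^{1/\gamma}+|x|)$. Scaling then gives $|\partial_sf_s|\le Cf_s/s$. Convolving with $\phi$, and placing the derivatives on $\phi$ when $s<1$, we obtain

$$g_s\le C\Phi_s,\qquad|\nabla g_s|\le C(1+s)^{-1/\gamma}\Phi_s,\qquad|\partial_sg_s|\le C(1+s)^{-\theta}\Phi_s,\tag{22}$$

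together with $g_s\ge c\,\Phi_s$ for $s\ge1$.

We also need a rule for Fourier inversion. Say that $Q_s(k)$ is of *type* $\beta$ if it is supported in $|k|\le1$ and $|\partial_k^jQ_s|\le C_j|k|^{\beta-|j|}e^{-cs|k|^\gamma}$ for all multi-indices $j$. Decompose it smoothly into shells $|k|\sim\eta=2^{-i}$. Integration by parts bounds the inverse transform of each shell by $C\eta^{d+\beta}e^{-cs\eta^\gamma}(1+\eta|x|)^{-N}$. The sum is at most $C[(1+s)^{1/\gamma}+|x|]^{-d-\beta}$. Thus, for $\beta\ge\gamma$,

$$\left|\int dk\,e^{-ik\cdot(x-vs)}Q_s(k)\right|\le C(1+s)^{-\beta/\gamma}\,\Phi_s(x).\tag{23}$$

The key estimate is

$$|m_s(x)-g_{s+1/r}(x)|\le C(1+s)^{-\theta'}\Phi_s(x),\qquad\theta'=\min(2,\,1/\gamma,\,2/\gamma-1).\tag{24}$$

Note that $\theta'=\theta$ for $\gamma\ge1$, whereas $\theta'>1$ for $\gamma<1$. This gain comes from the time shift $1/r$.

To prove Eq. (24), put $\chi'=\chi-v/r$ and $\Delta_s=\hat m_s-\hat g_{s+1/r}-i\chi'\cdot k\,\hat g_s$. The last term corresponds to a derivative of $g_s$ and is controlled by Eq. (22). It remains to invert $\Delta_s$. For small $k$, Eq. (18) gives

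$$\Delta_s=e^{(iv\cdot k-w)s}\left[H+\hat nA\,(e^{s\epsilon}-1)\right]+\hat nR_s,\qquad H=\hat nA-\hat\phi\left[e^{(iv\cdot k-w)/r}+i\chi'\cdot k\right].\tag{25}$$

Multiply by a smooth cutoff that equals one near $k=0$ and is supported where $|\epsilon|\le w/2$. There are four contributions.

First, $H$ is smooth in $(k,w)$, and its constant and linear terms vanish by Eq. (19). So $e^{-ws}H$ is of type $\min(2,2\gamma)$.

Second, writing $e^{s\epsilon}-1=s\epsilon\int_0^1d\eta\,e^{\eta s\epsilon}$ shows that $e^{-ws}\hat nA(e^{s\epsilon}-1)$ is $s$ times a function of type $\min(2,1+\gamma)$. By Eq. (23), these two contributions satisfy the bound in Eq. (24).

Third, $\hat nR_s$ is a smooth function of $k$ plus $w$ times a smooth function of $(k,w)$, both with derivatives $O(e^{-rs/2})$. Equation (23) at $s=0$ bounds its inverse transform by $Ce^{-rs/2}\Phi_0$, which is at most $Ce^{-cs}\Phi_s$ by Eq. (21).

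Fourth, the part removed by the cutoff is supported in an annulus on which $\hat n$ is smooth and $|\hat n|\le1-c$. Iterating Eq. (13) with $b=1$ expresses $\hat q_s$ as a series whose $j$th term is bounded by $e^{-rs}(rs|\hat n|)^j/j!$. Any fixed number of $k$ derivatives costs only a polynomial in $j$ and $s$. Hence $\hat q_s$ and its derivatives decay exponentially in $s$ on the annulus, as do those of $\hat g_s$. This part also contributes at most $Ce^{-cs}\Phi_s$, and Eq. (24) follows.

We can now prove (I). For a fixed large $N$, define the periodic function

$$\omega(x)=r\int_0^\infty d\tau\,e^{-r\tau}\int dy\,q^0_\tau(y,x)\,(1+\tau+|x-y|)^N.\tag{26}$$

The moment bound gives $\bar\omega\le C$. Since $\Phi_s$ varies by a bounded factor over a cell, $\int dx\,\omega\Phi_s\le C$.

In Eq. (12), replace $m_{s-\tau}(y)$ by $g_{s-\tau+1/r}(x)$. Equations (21), (22), and (24) give

$$\left|q_s(x)-\int_0^sd\tau\,\rho_\tau(x)\,g_{s-\tau+1/r}(x)\right|\le e^{-rs}q^0_s(0,x)+C(1+s)^{-\theta'}\omega(x)\Phi_s(x).\tag{27}$$

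Using also the bound on $\partial_sg_s$ and $\int_s^\infty d\tau\,\rho_\tau\le(1+s)^{-N}\omega$, we obtain

$$|q_s(x)-\rho(x)g_s(x)|\le e^{-rs}q^0_s(0,x)+C(1+s)^{-\theta}\omega(x)\Phi_s(x).\tag{28}$$

Integration over $x$ proves (I) for $\alpha=1$.

For $\alpha<1$, we average Eq. (27) with $h_t(s)$, using $\sup h_t+\int ds\,|h_t'|\le Ct^{-\alpha}$. The integral over $x$ of the averaged right-hand side is at most

$$Ct^{-\alpha}\int_0^{t^\alpha}ds\,(1+s)^{-\theta'}+Ct^{-\alpha\theta'}\le C\varepsilon(t).$$

The subtracted term on the left becomes $\int_0^\infty d\tau\,\rho_\tau\int_{1/r}^\infty ds\,h_t(s+\tau-1/r)\,g_s$. By Eq. (5), $\int dx\,\rho_\tau g_s=re^{-r\tau}$. The $L^1$ distance of this term from $p_V$ is therefore at most

$$\int_0^\infty d\tau\,re^{-r\tau}\left[\frac{\sup h_t}{r}+\left|\tau-\frac1r\right|\int ds\,|h_t'|\right]\le Ct^{-\alpha}.$$

Every constant so far has involved $F$ only through a bound on $|F|$. This proves (I).

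For (II), we use the theorem of Menozzi and Zhang [12]. For a Lipschitz drift and any $0<\gamma<2$, the transition density of $Y$ exists and satisfies, for $0<s\le2$,

$$q_s(y,x)\le Cs\left(s^{1/\gamma}+|x-y_s|\right)^{-d-\gamma},\tag{29}$$

where $y_s$ is a deterministic point with $|y_s-y|\le s\sup|F|$. In particular, $q^0_1\le e^rq_1$ is bounded. The Chapman-Kolmogorov equation extends this bound to $q^0_\tau$ for all $\tau\ge1$.

For a fixed realization of $L^0$ and $\tau\le2$, the map from the initial to the final position is a bi-Lipschitz homeomorphism, with constants independent of the realization. Changing variables through this map gives

$$\int dy\,q^0_\tau(y,x)\ge c,\qquad\int dy\,q^0_\tau(y,x)(1+|x-y|)^N\le C\qquad(\tau\le2).$$

The first inequality implies $\rho\ge c$.

For $\tau\ge2$, write $q^0_\tau(y,x)=\int dz\,q^0_{\tau-1}(y,z)q^0_1(z,x)$. One of $|z-y|$ and $|x-z|$ is at least $|x-y|/2$. Use the moment bound on the corresponding factor and the supremum bound on the other. This yields $q^0_\tau(y,x)\le C(1+\tau)^N(1+|x-y|)^{-N}$ for every $N$, and hence $\omega\le C$. Equations (28) and (29) now give

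$$|q_s(x)-\rho(x)g_s(x)|\le C(1+s)^{-\theta}\Phi_s(x)\qquad\text{if } s\ge2\ \text{ or }\ |x|\ge1+4\sup|F|.\tag{30}$$

Since $\rho g_s\ge c\,\Phi_s$ for $s\ge1$, this proves (II) for $\alpha=1$.

For $\alpha<1$ and large $S$, Eq. (30) holds for all $s$. Average it with $h_t$ and split the integral at $S'=S/(2+2|v|)$. The part $s>S'$ is at most $CS^{-\theta}p_V$. For $s\le S'$, the product $h_t(s)\Phi_s(x)$ is comparable to $t^{-\alpha}(1+s)|x|^{-d-\gamma}$. This part of the error is thus at most $Ct^{-\alpha}S^{2-\theta}|x|^{-d-\gamma}$, while the interval $1\le s\le S'$ alone gives $p_V\ge c\,t^{-\alpha}S^2|x|^{-d-\gamma}$. This proves (II).

We now restore $X_0$, so that the right-hand side of Eq. (18) acquires the factor $e^{ik\cdot X_0}$. Define the center by $X(t)=X_0+\int ds\,h_t(s)\int_0^sds'\int dx\,q_{s'}F$. This is the mean position when $\gamma>1$, and it remains meaningful when $\gamma\le1$. Equation (14) gives

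$$X(t)=X_0+\chi+\frac{v\,t^\alpha}{\Gamma(1+\alpha)}+O(t^{-\alpha}).\tag{31}$$

Let us turn to the drift of Ref. [4], $F=F_0\sin x$ with $F_0>0$. By reflection symmetry, $\rho$ is even and $v=0$. Also, $\overline{U^F_\tau}$ is purely imaginary, so $\lambda$ is real. For all $k$,

$$\partial_s\hat q_s(k)=-|k|^\gamma\hat q_s(k)+\frac{F_0k}{2}\left[\hat q_s(k+1)-\hat q_s(k-1)\right].\tag{32}$$

Put $\rho_j=\overline{\rho e^{ijx}}$ and $P_j=(-1)^j\rho_j=P_{-j}$. Letting $s\to\infty$ at integer $k$ gives

$$P_{j-1}-P_{j+1}=\kappa_jP_j,\qquad\kappa_j=2j^{\gamma-1}/F_0\quad(j\ge1),\qquad P_0=1.\tag{33}$$

The products $c_j=P_{j-1}P_j$ tend to zero and satisfy $c_j-c_{j+1}=\kappa_jP_j^2$. They are strictly positive, since otherwise Eq. (33) would force $P_0=0$. Hence all $P_j>0$. Furthermore, $c_{j-1}-c_{j+1}\ge2\sqrt{\kappa_{j-1}\kappa_j}\,c_{j+1}$ for $j\geq2$, so $P_j$ decays faster than any power of $j$.

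By Eq. (33), the smooth odd function $\chi(x)=2\sum_{j\ge1}P_j\sin(jx)/j$ satisfies $\mathcal L\chi=-F$. Therefore $\int_0^sds'\int dx\,q_{s'}F=\chi(X_0)-\int dx\,q_s\chi$, which tends to $\chi(X_0)$. The constant in Eq. (31) is thus $\chi(X_0)$, and

$$X(\infty)=\int_0^{X_0}dy\,\rho(y+\pi).\tag{34}$$

This is strictly increasing in $X_0$. In contrast to the approximate result of Ref. [4], the center tends to the origin only if it starts there. The same is true if the sign of $F_0$ is reversed, which merely shifts the drift by $\pi$.

For $\gamma=1$, the bounded solution of Eq. (33) is $P_j=z^{|j|}$, with $z=(\sqrt{1+F_0^2}-1)/F_0$. This is the known wrapped Cauchy distribution [20]. It gives $\chi=2\arctan[z\sin X_0/(1-z\cos X_0)]$, which is nonzero if $\sin X_0\ne0$.

To prove (III), we test $p-p_V$ against bounded functions. By Eq. (5), $\hat p_V(k+j)=\rho_j\hat G(k)$ for $|k|\le1/3$. There are four cases.

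First, let $\gamma>1$. For small $k\neq0$, Eqs. (13) and (18) show that $\hat q_s(k+j)/\hat q_s(k)$ converges as $s\to\infty$ to

$$\rho_j(k)=r\hat n\int_0^\infty d\tau\,e^{-(r+\lambda)\tau}\,\overline{U^b_\tau}(k),\qquad b=e^{ijx}.$$

These limits are uniformly bounded, $\rho_0(k)=1$, and $\rho_j(k)\to\rho_j$ as $k\to0$. Equation (32) gives

$$(\lambda+|k+j|^\gamma)\rho_j(k)=\frac{F_0}{2}(k+j)\left[\rho_{j+1}(k)-\rho_{j-1}(k)\right].$$

Multiply by $P_j/(k+j)$, sum over $j$, and use Eq. (33) on the right-hand side. The result is

$$\frac{\lambda+|k|^\gamma}{k}+\sum_{j\ne0}P_j\rho_j(k)\left[\frac{\lambda}{k+j}+\mathrm{sgn}(j)\left(|k+j|^{\gamma-1}-|j|^{\gamma-1}\right)\right]=0.\tag{35}$$

Divide by $k$ and let $k\to0$. Since $\lambda/k\to0$, we find

$$\lambda=-|k|^\gamma+\sigma k^2+o(k^2),\qquad\sigma=2(\gamma-1)\sum_{j\ge1}(-1)^{j-1}j^{\gamma-2}P_j^2.\tag{36}$$

For $F_0\le2$, we have $\kappa_j\ge1$, so Eq. (33) gives $P_j>P_{j+1}$. The series alternates with decreasing terms, and $\sigma>0$. At $k=t^{-\alpha/\gamma}$, Eq. (18) yields $e^{-ikX_0}\hat p=E_\alpha(\lambda t^\alpha)+O(k)$. Since $k=o(t^{-\alpha\theta})$,

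$$|\hat p-\hat p_V|=\left[\sigma E_\alpha'(-1)+o(1)\right]t^{-\alpha\theta},$$

and $E_\alpha'(-1)>0$.

Second, let $\gamma=1$ and $\alpha<1$. For small fixed $\delta$, take the bounded function $J(x)=\int_0^\delta dk\,\sin[k(x-X_0)]/k$. By symmetry, $\int dx\,p_VJ=0$. Because $\lambda=-|k|+O(k^2)$ is real, Eqs. (18) and (19) give $\int dx\,q_sJ=\chi/s+O(s^{-2})$. Hence $\int dx\,pJ$ is asymptotic to $\alpha M_\alpha(0)\,\chi\,t^{-\alpha}\ln t$, with $\chi\ne0$.

Third, let $\gamma<1$ and $\alpha<1$. Take $b=\mathcal Le^{ix}$, for which $\int dx\,p_Vb=0$. The quantity $\int dx\,q_sb=\partial_s\hat q_s(1)$ decays exponentially. Thus $\int dx\,pb$ is asymptotic to $M_\alpha(0)(\rho_1-e^{iX_0})\,t^{-\alpha}$. The coefficient is nonzero because $|\rho_1|<1$.

Fourth, let $\gamma\le1$ and $\alpha=1$, and suppose that the $L^1$ error is $o(1/t)$. Integrate Eq. (32) over $[t,2t]$ at wave number $1+k$, with $k=t^{-1/\gamma}$. Using Eq. (33), we get

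$$\rho_1\left[\hat g_{2t}(k)-\hat g_t(k)\right]=\rho_1\left[(1+k)-(1+k)^\gamma\right]\int_t^{2t}ds\,\hat g_s(k)+o(1).$$

The bracket on the right vanishes for $\gamma=1$ and is $o(1/t)$ for $\gamma<1$. The right-hand side therefore tends to zero, whereas the left-hand side tends to $\rho_1(e^{-2}-e^{-1})\ne0$. This contradiction completes the proof of (III).

Finally, we compare with the Lévy *Ansatz*, again for a general periodic drift. Since $\hat p_V=\hat G$ near $k=0$, statement (I) shows that $p$ and $G$ have the same scaling limit. Apart from a fixed smoothing, $G$ is the law of $X_0+vs+s^{1/\gamma}L_1$, with $s$ distributed according to $h_t$. Consequently,

$$l\sim\begin{cases}t^{\alpha}&(\alpha<1<\gamma\ \text{ and }\ v\ne0),\\ t^{\alpha/\gamma}&(\text{otherwise}),\end{cases}\tag{37}$$

as expected from the weak limits of Refs. [6,7]. The exponent found in Ref. [4] for the sinusoidal drift is thus correct.

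The distribution itself is not. Let $p_L$ be a Lévy density of index $\gamma$ whose center and width are arbitrary functions of time. Then

$$\liminf_{t\to\infty}\int dx\,|p-p_L|\ge\overline{|\rho-1|}.\tag{38}$$

Indeed, along a sequence of times on which the width diverges, $p_L$ folded onto a cell becomes uniform, and testing with $\mathrm{sgn}(\rho-1)$ gives the bound by Eq. (14). Along a sequence on which the width stays bounded, the distance tends to $2$, because $p$ spreads. For the sinusoidal drift, the right-hand side is at least $P_1>0$.

In conclusion, we have constructed a variational solution of the Fokker-Planck equation with spatio-temporal fractionality that is asymptotically exact for every Lipschitz periodic drift. We have bounded its error in total variation, at a rate attained by the sinusoidal drift, and its relative error throughout the tails. We have also determined the long-time motion of the center. Two limitations remain. For $\alpha<1$, the relative bound is small only far from the starting point, and we have not shown that its rate is optimal. Also, periodicity is essential to Eq. (5), so quasiperiodic or random drifts would require a different argument.

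______________________

[1] R. Metzler and J. Klafter, Phys. Rep. **339**, 1 (2000).

[2] I. Pavlyukevich, B. Dybiec, A. V. Chechkin, and I. M. Sokolov, Eur. Phys. J. Spec. Top. **191**, 223 (2010).

[3] B.-Q. Ai and Y.-F. He, arXiv:1003.3709.

[4] S. Abe, arXiv:1306.2026.

[5] O. Éboli, R. Jackiw, and S.-Y. Pi, Phys. Rev. D **37**, 3557 (1988).

[6] B. Franke, J. Theor. Probab. **20**, 1087 (2007).

[7] X. Chen, Z.-Q. Chen, T. Kumagai, and J. Wang, Ann. Probab. **49**, 2874 (2021).

[8] A. Piatnitski, V. Sloushch, T. Suslina, and E. Zhizhina, arXiv:2412.20408; arXiv:2601.06832.

[9] X. Chen, Z.-Q. Chen, T. Kumagai, and J. Wang, arXiv:2606.29131.

[10] K. Kim, S. Nowak, and M. Weidner, arXiv:2610.37209.

[11] A. Ciomaga, A. Rodriguez-Paredes, and E. Topp, arXiv:2610.16211.

[12] S. Menozzi and X. Zhang, J. Éc. polytech. Math. **9**, 537 (2022); arXiv:2012.14775, Theorem 1.1.

[13] J. R. Norris, Arch. Ration. Mech. Anal. **140**, 161 (1997).

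[14] Z. Liu, H. V. Tran, and Y. Yu, arXiv:2604.19948, Appendix A.

[15] D. Brockmann and T. Geisel, Phys. Rev. Lett. **90**, 170601 (2003).

[16] B. Baeumer and M. M. Meerschaert, Fract. Calc. Appl. Anal. **4**, 481 (2001); M. Magdziarz and A. Weron, Phys. Rev. E **75**, 056702 (2007).

[17] F. Mainardi, Y. Luchko, and G. Pagnini, Fract. Calc. Appl. Anal. **4**, 153 (2001).

[18] K. B. Athreya and P. Ney, Trans. Am. Math. Soc. **245**, 493 (1978); E. Nummelin, Z. Wahrscheinlichkeitstheorie verw. Geb. **43**, 309 (1978).

[19] R. M. Blumenthal and R. K. Getoor, Trans. Am. Math. Soc. **95**, 263 (1960); K. Bogdan and T. Jakubowski, Commun. Math. Phys. **271**, 179 (2007).

[20] R. Tönjes and A. Pikovsky, Phys. Rev. E **102**, 052315 (2020).
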